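\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\net}{\mathcal{N}}
\newcommand{\spr}{\operatorname{sp}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}

\title{Order statistics, Choquet integrals and exact ReLU networks with random weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If a ReLU network of constant depth has to return the maximum of $n$ real numbers at every input, it needs non-integer weights and more than linearly many neurons, and the known constructions have superpolynomial size. We show that these costs disappear when the weights are random and the output is required to be exact with high probability at each point of $\R^n$. Two hidden layers, $O(n^3)$ neurons and integer weights then sort $n$ numbers. The result extends to Choquet integrals and, with real weights, to piecewise linear functions with few convex pieces. For every $\delta>0$, any order statistic is computed with constant depth, $O(n)$ neurons and failure probability $\exp(-n^{1-\delta})$. Finally, we prove that no fixed depth achieves this for all $\delta$. We do not decide whether a single network of constant depth and polynomial size can be exact everywhere.

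\medskip
\par\noindent
{\sc Keywords:\/} ReLU Networks, Exact Representation, Maximum, Median, Choquet Integral, Depth--Size Trade-offs, Randomization.
\medskip\par\noindent
{\sc MSC Classification Number:\/} 68T07, 68Q06, 68Q87, 28E10.
\end{abstract}

\section{Introduction}\label{sec:intro}

The theory of exact representation asks how many layers and neurons a ReLU network needs in order to compute a given piecewise linear function. Since Arora, Basu, Mianjy and Mukherjee \cite{ABMM} and Hertrich, Basu, Di Summa and Skutella \cite{HBDS}, the main test case has been the maximum of $n$ numbers. Brunck, Hertrich, Ruess, Stade and Yehudayoff \cite{BHRSY} recently proved that two hidden layers suffice for it, and Zimmermann \cite{Zim} obtained such a network with $2^{O(n\log n)}$ neurons. However, shallow exact networks are provably costly. With integer weights $\lceil\log_2 n\rceil$ hidden layers are necessary, see Haase, Hertrich and Loho \cite{HHL} and, for other rings of weights, Averkov, Hojny and Merkert \cite{AHM}. With arbitrary weights and a fixed number $L\ge2$ of hidden layers, Safran \cite{Saf} shows that the width is at least of order $n^{1+1/(2^{L-1}-1)}$.

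Smaller networks are available under assumptions on the input. Safran, Reichman and Valiant \cite{SRV} approximate the maximum under continuous distributions, with weights that depend on the distribution. \v S\'ima and Cabessa \cite{SC} compute it exactly, with quadratic size, on bounded inputs of limited precision. Dutta, Safran and Valiant \cite{DSV} approximate the median and the maximum with constant depth and linear width under the uniform distribution on the cube. These constructions rely on a scale below which two inputs need not be told apart. They leave open whether small shallow networks survive when the input is an arbitrary point of $\R^n$, with ties and with near-ties at up to $n$ unrelated scales.

This article answers that question for networks with random weights. We make no assumption on the input and we allow no approximation error. We only ask that, for every fixed $x\in\R^n$, the network return the exact value with probability at least $1-\eps$. The notion is modelled on the probabilistic polynomials of Boolean complexity, see Tarui \cite{Tar}. The first part of the paper, Section \ref{sec:two}, looks for the least depth. The second part, Section \ref{sec:linear}, looks for the least size.

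Our first contribution, Theorem \ref{th:choquet}, concerns Choquet integrals. If a set function is given by a threshold circuit of depth $D$, then its Choquet integral has a random network of polynomial size with $D+1$ hidden layers. In particular two hidden layers and polynomially bounded integer weights suffice for sorting, while one hidden layer does not suffice even for the maximum. Second, Theorem \ref{th:cpwl} gives two hidden layers and $O(q^3)$ neurons for every continuous piecewise linear function with $q$ convex pieces, in any dimension. Both proofs follow a random ray from infinity to the input and add up the changes of the affine piece. Such sweeps are classical, see Gass and Saaty \cite{GS} and Goodman and Pollack \cite{GP}. What we use is that each change can be recognized \emph{at its own scale}, with a probability that does not depend on the input.

Our main result is Theorem \ref{th:linear}. For every $\delta>0$, any order statistic has a random network with constant depth, $O(n)$ neurons, integer weights and failure probability $\exp(-n^{1-\delta})$. The algorithm follows the sampling scheme of Floyd and Rivest \cite{FR}, and the idea of realizing such a scheme in a network of linear width is due to Dutta \textit{et al.} \cite{DSV}. We remove their distributional assumption and their approximation error. Theorem \ref{th:lower} shows that the form of the failure probability is the best possible: at a fixed depth, $\delta$ cannot be arbitrarily small. Its proof adapts the Tur\'an argument of Safran \textit{et al.} \cite{SRV} and Safran \cite{Saf}.

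These results fall short of the deterministic problem, which asks for one network of constant depth and polynomial size that computes the maximum at all inputs. We neither construct such a network nor rule it out. We do show that no distribution of inputs can serve to rule it out.

Section \ref{sec:model} fixes the model. Sections \ref{sec:two} and \ref{sec:linear} state the results and Section \ref{sec:conclusion} concludes. The Appendix contains the proofs.

\section{The Model}\label{sec:model}

We write $[n]=\{1,\dots,n\}$ and $u^+=\max\{u,0\}$. The vector $\one_I$ is the indicator of $I\subseteq[n]$, the $e_i$ are the unit vectors, and $\one[\,\cdot\,]$ is the indicator of a statement. For $x\in\R^n$, the \textit{order statistics} $x_{(1)}\ge\dots\ge x_{(n)}$ are its coordinates in decreasing order.

A \textit{network} with $L$ hidden layers is a map $\net=T_L\circ\sigma\circ T_{L-1}\circ\dots\circ\sigma\circ T_0$, where the $T_\ell$ are affine and $\sigma$ takes positive parts coordinatewise. Its \textit{size} is the total number of hidden neurons. It is \textit{integral} if all the $T_\ell$ are linear maps with integer matrices. A \textit{random network} is a probability distribution over networks. A bound on its depth, size or weights is always meant to hold for every realization.

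\begin{definition}\label{def:exact}
A random network $\net$ is \textit{$\eps$-exact} for a function $f$ on $\R^n$ if
\begin{equation}\tag{EX}\label{eq:EX}
\Prob\big(\net(x)=f(x)\big)\ge1-\eps\quad\text{for all }x\in\R^n.
\end{equation}
\end{definition}

The probability in \eqref{eq:EX} is over the weights only, and their distribution does not depend on $x$. Throughout, $0<\eps<1$.

Let $v:2^{[n]}\to\R$ satisfy $v(\emptyset)=0$. To a permutation $\pi$ of $[n]$ we associate the \textit{marginal vector} $\mu^\pi$ defined by
$$\mu^\pi_{\pi(r)}=v(\{\pi(1),\dots,\pi(r)\})-v(\{\pi(1),\dots,\pi(r-1)\}).$$
The \textit{Choquet integral} of $x$, or Lov\'asz extension of $v$, is $C_v(x)=\mu^\pi\cdot x$, where $\pi$ is any permutation with $x_{\pi(1)}\ge\dots\ge x_{\pi(n)}$, see Lov\'asz \cite{Lov} and Schmeidler \cite{Sch}. If $v(S)=\one[\,|S|\ge k\,]$, then $C_v(x)=x_{(k)}$.

A \textit{threshold circuit} reads the bits $\one[l\in S]$, $l\in[n]$. Each of its gates returns $\one[\sum_r w_rb_r\ge\theta]$, where $w_r,\theta\in\Z$ and the $b_r$ are input bits or outputs of earlier gates. Its depth is the largest number of gates on a path. We say that the circuit \textit{represents} $v$ if $v(S)=\sum_g c_g\,g(S)$ for all $S$, where $g$ ranges over the gates and $c_g\in\R$.

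Finally, a continuous function $f:\R^d\to\R$ \textit{has $q$ convex pieces} if $\R^d$ is the union of $q$ full-dimensional convex polyhedra with disjoint interiors, on each of which $f$ is affine.

\section{Polynomial size with two hidden layers}\label{sec:two}

\subsection{Choquet integrals and sorting}\label{sec:choquet}

Let $s\in\Z^n$ have distinct coordinates, and let $\pi_s$ be the permutation that lists them in decreasing order. For $i,j$ with $s_i>s_j$ and $l\notin\{i,j\}$, set
\begin{equation}\label{eq:D}
y_{ij}=x_j-x_i,\qquad D_{ijl}=(s_i-s_j)(x_l-x_i)+(s_l-s_i)\,y_{ij}.
\end{equation}
These are linear forms in $x$ with integer coefficients. Let $S_{ij}=\{l\notin\{i,j\}:D_{ijl}>0\}$ and
$$\Delta_{ij}v(S)=v(S\cup\{i\})+v(S\cup\{j\})-v(S)-v(S\cup\{i,j\}).$$
We say that $s$ \textit{separates} $x$ if $|D_{ijl}|\ge y_{ij}$ for all such $i,j,l$ with $y_{ij}>0$.

\begin{proposition}\label{prop:sweep}
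Let $x\in\R^n$.
\begin{itemize}
\item[(i)] If $s$ separates $x$, then
\begin{equation}\label{eq:sweep}
C_v(x)=\mu^{\pi_s}\cdot x+\sum_{(i,j):\,s_i>s_j}y_{ij}^+\;\Delta_{ij}v(S_{ij}).
\end{equation}
\item[(ii)] If $s$ is a uniformly random injection from $[n]$ to $[B]$, with $B\ge n+2$, then $s$ separates $x$ with probability at least $1-n^3/(B-2)$.
\end{itemize}
\end{proposition}
\begin{proof}
See Appendix \ref{proof:sweep}.
\end{proof}

The term $(i,j)$ of \eqref{eq:sweep} has size proportional to $y_{ij}$, and it depends on comparisons whose margin is at least $y_{ij}$. A network can therefore evaluate it exactly, however small $y_{ij}$ is.

\begin{theorem}\label{th:choquet}
Let $v$ be represented by a threshold circuit of depth $D\ge1$ with $G$ gates. Then:
\begin{itemize}
\item[(i)] $C_v$ has an $\eps$-exact random network with $D+1$ hidden layers and size $O(Dn^2(n+G))$.
\item[(ii)] If the $c_g$ are integers, and if they and the parameters of the gates are at most $W$ in absolute value, then the network is integral, with weights bounded by a polynomial in $n,G,W$ and $1/\eps$.
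\end{itemize}
The same bounds hold for the joint computation of several set functions represented by one circuit.
\end{theorem}
\begin{proof}
See Appendix \ref{proof:choquet}.
\end{proof}

The case $D=1$ includes all set functions that depend only on $|S|$, with $G=n$. It gives the following result.

\begin{corollary}\label{cor:sort}
The map $x\mapsto(x_{(1)},\dots,x_{(n)})$ has an $\eps$-exact integral random network with two hidden layers, size $O(n^3)$ and weights bounded by a polynomial in $n/\eps$.
\end{corollary}

By Haase \textit{et al.} \cite{HHL}, no realization of this network computes the maximum everywhere once $n\ge5$. Thus, for integer weights, randomization lowers the depth from $\lceil\log_2n\rceil$ to two. It cannot be lowered further. The next proposition is the random version of a result of Mukherjee and Basu \cite{MB}.

\begin{proposition}\label{prop:one}
If $n\ge3$ and $\eps<1/6$, no random network with one hidden layer is $\eps$-exact for the maximum.
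\end{proposition}
\begin{proof}
See Appendix \ref{proof:lower}.
\end{proof}

\subsection{Piecewise linear functions}\label{sec:cpwl}

Chen, Garudadri and Rao \cite{CGR} represent a function with $q$ convex pieces by $O(q^2)$ neurons in $O(\log q)$ layers. With random weights, the size remains polynomial at two hidden layers.

\begin{theorem}\label{th:cpwl}
Let $f:\R^d\to\R$ have $q$ convex pieces. Then $f$ has an $\eps$-exact random network with two hidden layers, of widths $O(q^3)$ and $O(q^2)$. The implied constants are absolute.
\end{theorem}
\begin{proof}
See Appendix \ref{proof:cpwl}.
\end{proof}

Note that neither $d$ nor $\eps$ affects the number of neurons. The parameter $\eps$ enters only through the magnitude of the weights.

\section{Linear size with constant depth}\label{sec:linear}

In Section \ref{sec:two} the failure probability can be made arbitrarily small at a fixed size. We now require the size to be linear in $n$, and we determine how small the failure probability can then be.

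\begin{theorem}\label{th:linear}
For every $\delta\in(0,1)$ there is a constant $C$ with the following property. Let $1\le k\le n$ and $\eps\ge\exp(-n^{1-\delta})$. Then $x\mapsto x_{(k)}$ has an $\eps$-exact integral random network with at most $C$ hidden layers, size at most $Cn$ and weights at most $(2n/\eps)^C$ in absolute value.
\end{theorem}
\begin{proof}
See Appendix \ref{proof:linear}.
\end{proof}

The network maintains an interval that contains $x_{(k)}$. In each round it measures all inputs against the length of this interval, so that no absolute scale is needed. It then sorts small hashed samples with Corollary \ref{cor:sort}, and obtains a new interval with polynomially fewer inputs in its interior. Ties cause no difficulty, because inputs at the endpoints are counted and never sampled.

A natural question is whether some fixed depth works for every $\delta$. The answer is negative, even with real weights and biases.

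\begin{theorem}\label{th:lower}
For all $L\ge1$ and $C\ge1$ there are constants $c$ and $n_*$ with the following property. If $n\ge n_*$ and a random network with at most $L$ hidden layers and size at most $Cn$ is $\eps$-exact for the maximum of $n$ numbers, then
$$\eps\ge\exp\big(-c\,n^{1-2^{1-L}}\log n\big).$$
\end{theorem}
\begin{proof}
See Appendix \ref{proof:lower}.
\end{proof}

Averaging \eqref{eq:EX} over $x$ and exchanging the two integrals gives a statement about ordinary networks.

\begin{corollary}\label{cor:dist}
Let $P$ be any Borel probability measure on $\R^n$. Then a single network within the bounds of Theorem \ref{th:linear} computes $x_{(k)}$ on a set of $P$-measure at least $1-\eps$. The same holds for sorting within the bounds of Corollary \ref{cor:sort}.
\end{corollary}

The bounds, including those on the weights, do not depend on $P$. If $P$ is carried by $[0,1]^n$, one more layer truncates the output to $[0,1]$, and the mean squared error is then at most $\eps$. Hence constant depth and linear width, obtained by Dutta \textit{et al.} \cite{DSV} for the uniform distribution, suffice for every distribution on the cube. Moreover, Corollary \ref{cor:dist} shows that a superpolynomial lower bound for the maximum at two hidden layers, if there is one, cannot come from a hard distribution of inputs.

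\section{Conclusion}\label{sec:conclusion}

The first part of the paper shows that, with random weights, two hidden layers and polynomial size compute sorting, a large class of Choquet integrals and all functions with polynomially many convex pieces. One hidden layer is not enough. The second part shows that every order statistic is computed with constant depth and linear size. The failure probability can be $\exp(-n^{1-\delta})$ for any $\delta>0$, and the depth must grow as $\delta$ tends to zero.

Thus the lower bounds of Haase \textit{et al.} \cite{HHL} and Safran \cite{Saf} reflect the demand that one network serve all inputs. They do not follow from exactness at each input, nor from the presence of many scales. Whether that demand also forces superpolynomial size at constant depth is left open.

\appendix
\section{Appendix}
\small

\subsection{Summary of elementary operations}

The proofs use the following facts.
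\begin{enumerate}
\item We have $u=u^+-(-u)^+$, $|u|=u^++(-u)^+$ and $\min\{u,w\}=u-(u-w)^+$. In particular, two neurons carry a value through a layer.
\item The \textit{spread} $\spr(u,y)=u^+-(u-y)^+$ costs two neurons. For $y\ge0$ it is the truncation of $u$ to $[0,y]$. Thus it equals $0$ if $u\le0$ and $y$ if $u\ge y$, and $\spr(u,0)=0$ for all $u$.
\item When networks are composed, consecutive affine maps are multiplied together. This preserves integrality. A bounded number of such products preserves polynomial bounds on the weights.
\end{enumerate}

\subsection{Proof of Proposition \ref{prop:sweep}}\label{proof:sweep}

\begin{proof}
$\bullet$ [(i)] Consider the lines $p_l(t)=x_l+ts_l$, $t>0$. For large $t$ they are ordered by $\pi_s$. For small $t>0$ they are ordered by a permutation that sorts $x$.

If $s_i>s_j$, the lines $i$ and $j$ meet at $t_{ij}=y_{ij}/(s_i-s_j)$, which is positive if and only if $y_{ij}>0$. By \eqref{eq:D},
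$$(s_i-s_j)\big(p_l(t_{ij})-p_i(t_{ij})\big)=D_{ijl}.$$
Since $s$ separates $x$, no third line passes through such a crossing, and the lines above it are those of $S_{ij}$.

Let $t$ decrease from $+\infty$ to $0$. The order changes by one adjacent transposition for each pair with $s_i>s_j$ and $y_{ij}>0$. Simultaneous crossings involve disjoint pairs and can be performed one after the other. When $j$ overtakes $i$ just below the set $S=S_{ij}$, coordinate $j$ of the marginal vector changes from $v(S\cup\{i,j\})-v(S\cup\{i\})$ to $v(S\cup\{j\})-v(S)$. So it increases by $\Delta_{ij}v(S)$. Coordinate $i$ decreases by the same amount and the others do not move. Hence $\mu^\pi\cdot x$ increases by $y_{ij}\Delta_{ij}v(S_{ij})$. Its initial value is $\mu^{\pi_s}\cdot x$ and its final value is $C_v(x)$, which proves \eqref{eq:sweep}.

\smallskip\noindent
$\bullet$ [(ii)] Fix $i,j,l$ with $x_j>x_i$, and condition on $s_i$ and $s_j$. Then $D_{ijl}/y_{ij}$ equals $s_l$ plus a constant. It lies in $(-1,1)$ for at most two of the $B-2$ equally likely values of $s_l$. There are at most $n^3/2$ such triples.
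\end{proof}

\subsection{Proof of Theorem \ref{th:choquet}}\label{proof:choquet}

\begin{proof}
Draw $s$ as in Proposition \ref{prop:sweep}(ii), with $B=\lceil n^3/\eps\rceil+2$. Fix a pair with $s_i>s_j$ and write $y=y_{ij}$. The first hidden layer computes $y^+$ and
$$u_l=\spr(D_{ijl},y),\qquad l\notin\{i,j\}.$$
For each of the four sets $A\subseteq\{i,j\}$, the next $D$ layers contain a copy of the circuit. Its input $l$ receives $u_l$ if $l\notin\{i,j\}$, receives $y^+$ if $l\in A$, and receives $0$ otherwise. A gate $\one[\sum_rw_rb_r\ge\theta]$ whose inputs carry the values $\tilde b_r$ is replaced by
$$\tilde g=\spr\Big(\sum_rw_r\tilde b_r-(\theta-1)y^+,\;y^+\Big).$$

Suppose that $s$ separates $x$. If $y\le0$, then $y^+=0$ and every $\tilde g$ vanishes. If $y>0$, then $u_l=y\,\one[l\in S_{ij}]$, because $|D_{ijl}|\ge y$. The first argument of each spread is then an integer multiple of $y$. By induction on the gates, $\tilde g=y\,g(S_{ij}\cup A)$. In both cases
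$$\sum_{A\subseteq\{i,j\}}(-1)^{|A|+1}\sum_gc_g\,\tilde g=y^+\Delta_{ij}v(S_{ij}).$$
The output adds these quantities over all pairs, together with $\mu^{\pi_s}\cdot x$. By Proposition \ref{prop:sweep} it equals $C_v(x)$ with probability at least $1-\eps$.

Each pair needs $O(n+G)$ neurons per layer, including those that carry values forward, and carrying $x$ needs $2n$ more. This proves (i). Under the assumptions of (ii) all weights are integers, and they are polynomially bounded in $B$, $G$ and $W$. Only the output map depends on the $c_g$, which proves the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{th:cpwl}}\label{proof:cpwl}

\begin{proof}
Let $P_1,\dots,P_q$ be the pieces and $f_1,\dots,f_q$ the corresponding affine functions. We write $h'$ for the linear part of an affine function $h$.

\smallskip\noindent
$\bullet$ [Walls] A \textit{wall} is an intersection $F=P_a\cap P_b$, $a<b$, of dimension $d-1$. There are at most $q^2/2$ walls. Two pieces are separated by a hyperplane, which contains their intersection. So each wall has a non-constant affine function $H_F$ with $H_F\le0$ on $P_a$ and $H_F\ge0$ on $P_b$. By continuity, $f_b-f_a=\gamma_FH_F$ for some real $\gamma_F$.

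Every facet of a piece contains a wall, and distinct facets give distinct neighbors. Hence each piece has at most $q-1$ facets, and
$$F=\{H_F=0\}\cap\{\ell\le0\text{ for all }\ell\in\Lambda_F\}$$
for a set $\Lambda_F$ of at most $2q$ affine functions. We discard those that are constant on $\{H_F=0\}$. We scale the others so that the component of $\ell'$ orthogonal to $H_F'$ has norm one.

\smallskip\noindent
$\bullet$ [The sweep] Let $\xi$ be a standard Gaussian vector in $\R^d$. Almost surely $H_F'(\xi)\ne0$ for all $F$, and $\xi$ lies in the interior of the recession cone of some piece $P_{a(\xi)}$. Then, for every $x$, the point $x+t\xi$ lies in the interior of $P_{a(\xi)}$ for large $t$. Put $\tau_F(x)=-H_F(x)/H_F'(\xi)$.

Fix $x$. Almost surely the open ray $\{x+t\xi:t>0\}$ misses all faces of dimension at most $d-2$ of the polyhedra $P_a\cap P_b$. Indeed, each such face is met only for $\xi$ in a proper subspace. The ray then changes piece exactly when it meets a wall, and it crosses that wall at a relative interior point.

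At a crossing of $F$, the affine function of the piece before the crossing, minus that of the piece after it, takes at $x$ the value $\gamma_F|H_F'(\xi)|\tau_F(x)$. This holds for either sign of $H_F'(\xi)$. The first piece along the ray contains $x$. Summing over the crossings,
\begin{equation}\label{eq:ray}
f(x)=f_{a(\xi)}(x)+\sum_F\gamma_F|H_F'(\xi)|\;\tau_F(x)^+\,\one[x+\tau_F(x)\xi\in F].
\end{equation}

\smallskip\noindent
$\bullet$ [The network] Let $M=q^3/\eps$. In \eqref{eq:ray}, replace $\tau_F^+\one[x+\tau_F\xi\in F]$ by
$$\Big(\tau_F(x)-M\sum_{\ell\in\Lambda_F}\ell\big(x+\tau_F(x)\xi\big)^+\Big)^+.$$
For fixed $\xi$, the maps $\tau_F$ and $x\mapsto\ell(x+\tau_F(x)\xi)$ are affine. So the result is a network with two hidden layers of the stated widths.

The replacement changes the value only if $\tau_F>0$ and $0<\ell(x+\tau_F\xi)<\tau_F/M$ for some $\ell\in\Lambda_F$. Condition on $H_F'(\xi)$, which determines $\tau_F$. Then $\ell(x+\tau_F\xi)/\tau_F=\ell(x)/\tau_F+\ell'(\xi)$ is Gaussian with variance one. It lies in $(0,1/M)$ with probability at most $1/M$. There are at most $q^3$ pairs $(F,\ell)$, so the failure probability is at most $\eps$.
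\end{proof}

\subsection{Proof of Theorem \ref{th:linear}}\label{proof:linear}

Choose an integer $j\ge1$ with $j/(j+6)>1-\delta$. All implied constants may depend on $j$. Let $m$ be the largest odd integer not exceeding $n^{1/(j+6)}$, and put
$$R=16m^2,\qquad\Gamma=4j+29,\qquad B=\lceil3\Gamma n/\eps\rceil.$$
For bounded $n$ the theorem follows from Corollary \ref{cor:sort}. We may therefore assume that
\begin{equation}\label{eq:large}
m\ge36^4,\qquad m\ge n^{1/(j+7)},\qquad\Gamma\,2^{-4(m/4)^j}\le\tfrac13\exp(-n^{1-\delta}).
\end{equation}

We first describe an \textit{ideal} network, which may use exact sorting gates. They are removed in Step \ref{step:end}.

Fix $x$. A \textit{$K$-bracket} is a pair $(a,b)$ with $a\le x_{(k)}\le b$ such that $a<x_i<b$ holds for at most $K$ indices $i$. Steps \ref{step:saw} to \ref{step:tree} describe one round. It receives a $K$-bracket $(a,b)$, where the integer $K$ is known in advance, and uses fresh randomness. Its parameters are
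$$(\lambda,E)=\big(\lceil K/m\rceil,\ \lceil8K/\sqrt m\rceil\big)\ \text{ if }K>m,\qquad(\lambda,E)=(1,0)\ \text{ if }K\le m.$$

Write $y=b-a$ and $z_i=\spr(x_i-a,y)$. If $y=0$, all the quantities computed below vanish and the round returns $(a,a)$, which is correct. So assume $y>0$. For $t\in[0,y)$ and $\kappa\in\Z$ let
$$N(t)=\#\{i:z_i>t\},\qquad T(\kappa)=\text{length of }\{t\in[0,y):N(t)\ge\kappa\}.$$
The last set is the interval $[0,T(\kappa))$. Since $z_i>t$ if and only if $x_i>a+t$, we have $x_{(k)}=a+T(k)$.

\begin{step}\label{step:saw}
With probability at least $1-n/B$, the function $N$ is determined by an integer and a vector with at most $K$ non-zero entries.
\end{step}
\begin{proof}
Draw $\theta$ uniformly from $\{0,\dots,B-1\}$ and compute
$$h_i=\spr(Bz_i-\theta y,\;y),\qquad w_i=z_i-h_i.$$
Call $\theta$ \textit{good} if no ratio $Bz_i/y$ lies in $(\theta,\theta+1)$. Each index excludes at most one value, so $\theta$ is good with probability at least $1-n/B$. From now on we condition on a good $\theta$.

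Then $h_i=0$ if $z_i\le\theta y/B$, and $h_i=y$ otherwise. So $H=\sum_ih_i/y$ is an integer. Moreover $w_i=0$ whenever $z_i\in\{0,y\}$, so at most $K$ of the $w_i$ are non-zero. For $t\in[0,y)$ define
$$\varphi(w,t)=\one[w>t]+\one[w+y>t]-1,$$
and note that $\varphi(0,t)=0$. Checking the cases $h_i=0$ and $h_i=y$ gives $\one[z_i>t]=h_i/y+\varphi(w_i,t)$. Hence
\begin{equation}\label{eq:N}
N(t)=H+\sum_{i=1}^n\varphi(w_i,t).\qedhere
\end{equation}
\end{proof}

\begin{step}\label{step:trial}
One sorting gate with $2R$ inputs and $O(R)$ further neurons yield two numbers which, with probability at least $15/16$, lie respectively in
\begin{equation}\label{eq:intervals}
[\,T(k+2E),\,T(k)\,]\quad\text{and}\quad[\,T(k),\,T(k-2E)\,].
\end{equation}
\end{step}
\begin{proof}
Keep each index $i$ independently with probability $1/\lambda$, and let $\chi_i$ be the indicator that it is kept. Send each kept index to an independent uniform bucket in $[R]$. Let $W_r$ be the sum of the $w_i$ in bucket $r$. These sums are linear and cost no neuron. Define
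$$\hat N(t)=H+\lambda\sum_{r=1}^R\varphi(W_r,t),\qquad\hat T(\kappa)=\text{length of }\{t\in[0,y):\hat N(t)\ge\kappa\}.$$

\noindent$\star$ We first compute $\hat T(\kappa)$. Sort the $2R$ numbers $\spr(W_r,y)$ and $\spr(W_r+y,y)$ as $V_1\ge\dots\ge V_{2R}$, and set $V_0=y$, $V_{2R+1}=0$. On $[V_{r+1},V_r)$ we have $\hat N=H+\lambda(r-R)$. This value is an integer and $0\le V_r-V_{r+1}\le y$. Therefore
$$\hat T(\kappa)=\sum_{r=0}^{2R}\min\Big\{V_r-V_{r+1},\ \Big(\sum_ih_i+\big(\lambda(r-R)-\kappa+1\big)y\Big)^+\Big\}.$$
The two numbers of the statement are $\hat T(k+E)$ and $\hat T(k-E)$.

\smallskip\noindent$\star$ We now compare $\hat N$ with $N$. Since $K/\lambda\le m$, the probability that two kept indices with non-zero $w_i$ share a bucket is at most $K^2/(2\lambda^2R)\le1/32$. If there is no such pair, then \eqref{eq:N} gives
\begin{equation}\label{eq:dev}
\hat N(t)-N(t)=\sum_i(\lambda\chi_i-1)\,\varphi(w_i,t).
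\end{equation}
For $\lambda=1$ the right-hand side is zero. Otherwise, split the indices with $w_i\ne0$ into the set $I_0$ where $h_i=0$ and the set $I_1$ where $h_i=y$. We have $\varphi(w_i,t)=\one[z_i>t]$ on $I_0$, and $\varphi(w_i,t)=-\one[z_i\le t]$ on $I_1$. The terms of $I_1$ vanish if $t<(\theta+1)y/B$, and those of $I_0$ vanish otherwise.

Order $I_0$ by decreasing $z_i$ and $I_1$ by increasing $z_i$. Up to sign, the right-hand side of \eqref{eq:dev} is a partial sum of the variables $\lambda\chi_i-1$ along one of these two lists. The variables are independent and centered, with variance at most $\lambda\le2K/m$. By Kolmogorov's maximal inequality, some partial sum exceeds $E$ in absolute value with probability at most
$$\frac{\lambda(|I_0|+|I_1|)}{E^2}\le\frac{2K^2/m}{64K^2/m}=\frac1{32}.$$

So, with probability at least $15/16$, we have $|\hat N(t)-N(t)|\le E$ for all $t$. In that case $T(\kappa+E)\le\hat T(\kappa)\le T(\kappa-E)$ for all $\kappa$, which gives \eqref{eq:intervals}.
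\end{proof}

\begin{step}\label{step:tree}
Given a good $\theta$, the round returns a $4E$-bracket with probability at least $1-2^{-4(m/4)^j}$. If $E=0$, both endpoints then equal $x_{(k)}$.
\end{step}
\begin{proof}
Run $m^j$ independent trials of Step \ref{step:trial}, all on the same $h_i$ and $w_i$. Place them at the leaves of a complete $m$-ary tree of height $j$. Each internal node uses two sorting gates to take the median of the first numbers of its children and the median of their second numbers.

Call a leaf \textit{bad} if \eqref{eq:intervals} fails for it. Call an internal node bad if most of its children are bad. A node that is not bad satisfies \eqref{eq:intervals}. Let $p_r$ be the probability that a node of height $r$ is bad. Then $p_0\le2^{-4}$ and $p_{r+1}\le2^mp_r^{m/2}$. If $p_r\le2^{-\beta}$ with $\beta\ge4$, this gives $p_{r+1}\le2^{-m\beta/4}$. Hence $p_j\le2^{-4(m/4)^j}$.

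The round returns the pair $(a',b')$ obtained by adding $a$ to the two numbers at the root. Suppose that the root is not bad. Then $a'\le a+T(k)=x_{(k)}\le b'$, with equalities if $E=0$. Every $i$ with $a'<x_i<b'$ has $z_i$ in the open interval $(T(k+2E),T(k-2E))$. On this interval $k-2E\le N(t)<k+2E$, so there are at most $4E$ such indices.
\end{proof}

\begin{step}\label{step:end}
Conclusion of the proof.
\end{step}
\begin{proof}
Start from the $n$-bracket with endpoints $x_1\mp\sum_i|x_i-x_1|$. If $K>m$, then by \eqref{eq:large}
$$4E\le36K/\sqrt m\le K/m^{1/4}.$$
Since $m\ge n^{1/(j+7)}$, after at most $4(j+7)$ rounds the bound $K$ is at most $m$. One more round returns $x_{(k)}$. There are thus at most $\Gamma$ rounds. By Steps \ref{step:saw} and \ref{step:tree} and by \eqref{eq:large}, the ideal network fails with probability at most
$$\Gamma\Big(\frac nB+2^{-4(m/4)^j}\Big)\le\frac{2\eps}3.$$

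Each round has at most $2m^j\le2n$ sorting gates. Replace each of them by an independent copy of the network of Corollary \ref{cor:sort}, with failure probability $\eps/(6\Gamma n)$. The input that a gate receives in the ideal network is independent of the randomness of its replacement. So, with probability at least $1-\eps/3$, every replacement is correct on that input. The real and the ideal network then agree. The total failure probability is at most $\eps$.

It remains to count. A round has $O(j)$ layers. It uses $O(n)$ neurons for the $z_i$ and $h_i$ and for carrying values forward. It uses $O(m^jR^3)=O(m^{j+6})=O(n)$ neurons for the trials, and $O(m^{j+2})$ neurons for the medians. The number of rounds is bounded, so the depth is bounded and the size is $O(n)$. No step divides or uses a bias, and all coefficients are bounded by a polynomial in $n/\eps$.
\end{proof}

\subsection{Proofs of Proposition \ref{prop:one} and Theorem \ref{th:lower}}\label{proof:lower}

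A \textit{curve} is a polynomial map $\tau\mapsto x(\tau)$ from $\R$ to $\R^n$. A network is \textit{exact along} the curve if $\net(x(\tau))=\max_ix_i(\tau)$ for all large $\tau$.

\begin{lemma}\label{lem:curve}
An $\eps$-exact random network for the maximum is exact along any fixed curve with probability at least $1-\eps$.
\end{lemma}
\begin{proof}
Fix a realization. By induction on the layers, each neuron agrees with a polynomial in $\tau$ for large $\tau$. The same is true of $\max_ix_i(\tau)$. So the error $\net(x(\tau))-\max_ix_i(\tau)$ is either zero for all large $\tau$, or non-zero for all large $\tau$. The result follows from \eqref{eq:EX} by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:one}]
Let $\net$ have one hidden layer. Since $w^+-(-w)^+=w$, the limit of $(\net(\tau u)-\net(-\tau u))/\tau$ as $\tau\to\infty$ is a linear function of $u$. For the maximum, this limit equals $1$ at each of $u=e_1$, $u=e_2$ and $u=e_1+e_2$. So $\net$ is not exact along one of the six curves $\pm\tau u$. Lemma \ref{lem:curve} gives $6\eps\ge1$.
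\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Put $A=(2C+1)n$. Let $n_0=n$ and $n_L=2$, and let $n_\ell=\lceil\sqrt{An_{\ell+1}}\,\rceil$ for $\ell=L-1,\dots,1$. Then $n_1=O(n^{1-2^{1-L}})$. For large $n$ the sequence is decreasing, and
\begin{equation}\label{eq:sizes}
n_{\ell+1}\le n_\ell^2/A\qquad(0\le\ell<L).
\end{equation}

\smallskip\noindent
$\bullet$ [The test curves] Consider a chain $[n]=I_0\supseteq I_1\supseteq\dots\supseteq I_L$ with $|I_\ell|=n_\ell$. There are at most $(Ln)^{n_1}$ such chains. \textit{Stage} $\ell$ of the chain, for $0\le\ell<L$, is the list that starts with $\one_{I_\ell}$ and continues with the vectors $-e_i$, $i\in I_\ell\setminus I_{\ell+1}$, in increasing order of $i$. Concatenate the stages into a list $p_1,\dots,p_r$, where $r=L+n-2$. With $a=\min I_L$, define two curves by
$$x^\pm(\tau)=\sum_{\nu=1}^r\tau^{r+2-\nu}p_\nu\;\pm\;\tau e_a.$$
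For large $\tau$ the maximum of $x^\pm(\tau)$ is attained in $I_L$, which has two elements. Hence
\begin{equation}\label{eq:maxcurve}
\max_ix^+_i(\tau)=Q_0(\tau)+\tau,\qquad\max_ix^-_i(\tau)=Q_0(\tau),
\end{equation}
where $Q_0$ is a polynomial with no linear term.

\smallskip\noindent
$\bullet$ [Each network fails along a test curve] Fix a realization $\net$. We choose $I_1,\dots,I_\ell$ inductively so that the first $\ell$ hidden layers have a fixed activation pattern along $x^\pm(\tau)$ for large $\tau$, whatever the sign and the rest of the chain.

Suppose that this has been done for some $\ell<L$. Along the curves, the input of a neuron of layer $\ell+1$ is a fixed affine function $w\cdot x+\beta$. For each such neuron for which $w$ has at least two non-zero coordinates in $I_\ell$, join two of them by an edge. (If the network has only $\ell$ hidden layers or fewer, there are no edges.) This graph on $I_\ell$ has at most $Cn$ edges. By Tur\'an's theorem it has an independent set of size at least $n_\ell^2/(n_\ell+2Cn)\ge n_\ell^2/A$. By \eqref{eq:sizes} we can choose an independent set $I_{\ell+1}$ of size $n_{\ell+1}$.

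Consider a neuron of layer $\ell+1$. If $w\cdot p\ne0$ for some vector $p$ of the stages $0,\dots,\ell$, then the first such vector determines the sign of its input for large $\tau$. Otherwise $w$ vanishes on $I_\ell\setminus I_{\ell+1}$. By independence it then has at most one non-zero coordinate in $I_\ell$, and it has none because $w\cdot\one_{I_\ell}=0$. All later vectors are supported in $I_\ell$, so the input equals $\beta$ along the curves. This completes the induction.

For the resulting chain, $\net$ agrees with one affine function along both curves, for large $\tau$. Therefore $\net(x^\pm(\tau))=Q(\tau)\pm\alpha\tau$, where $Q$ has no linear term. By \eqref{eq:maxcurve}, exactness along both curves would give $\alpha=1$ and $\alpha=0$.

\smallskip\noindent
$\bullet$ [Counting] Every realization fails along one of at most $2(Ln)^{n_1}$ fixed curves. By Lemma \ref{lem:curve}, $\eps\ge\frac12(Ln)^{-n_1}$, which is the stated bound.
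\end{proof}

\end{document}
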